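\documentclass[prb,aps,twocolumn,amsmath,amssymb,10pt]{revtex4}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{{\rm E}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}
\title{Exact classical trajectories for polariton condensates with a discrete reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum jump model of a polariton condensate fed by a classical reservoir can be simulated without wave functions. For any number of modes that interact only through the reservoir, the reservoir history and the heterodyne signal have exactly the statistics of a classical field coupled to a jump process. With polariton-polariton interactions, the trajectories whose local blueshift stays below the linewidth give a lower bound on every such probability, and the fraction of the other trajectories bounds the error. As applications, we prove the Schawlow-Townes-Henry line shape for arbitrary reservoir dynamics, with an explicit error that is uniform in time, and we bound the spectral peak of a multimode condensate.
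\end{abstract}
\maketitle

\section{Introduction}

Polariton condensates~\cite{kasprzak} and semiconductor nanolasers are fed by incoherent excitations. The light must be treated as a quantum field, while the excitations can often be described by classical occupation numbers, which drop by one at every scattering event into the field. Wouters~\cite{wouters} showed that this depletion turns the master equation into an infinite hierarchy, and solved it with a wave function Monte Carlo method. For a single mode, he recovered the Schawlow-Townes linewidth and the Henry factor~\cite{st,henry} in two limits: very strong gain saturation and linearized fluctuations. He also proposed to apply the method to extended systems. The obstacle is that $N$ polaritons in $M$ modes require $\binom{N+M-1}{N}$ amplitudes.

Existing alternatives give up either scalability or control of the error. Multimode jump simulations work in the full Hilbert space~\cite{flayac}. The truncated Wigner method~\cite{savona} drops terms and treats the reservoir as a continuous density. The positive-$P$ method performs well for lossy lattices~\cite{deuar}, but assumes that boundary terms vanish~\cite{gilchrist}. For nanolasers, a Markov chain for the populations has been derived from the master equation~\cite{bn_markov}, while the phase is added by hypothesis~\cite{bn_phase}. Conditions for a positive diffusion matrix in phase space are given in Ref.~\cite{yoneya}. Where positivity fails, Zambrini et al.~\cite{zambrini} proposed, as an approximation, to discard the offending trajectories of the Husimi representation. The rigorous correspondence theorems of Refs.~\cite{hrr,gz} have errors that are algebraic in the semiclassical parameter. Multimode linewidth theories~\cite{pick,amelio} linearize the fluctuations.

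In this Article, we replace the wave function by $M$ complex numbers. The starting point is Mandel's observation that a counter based on stimulated emission measures antinormally ordered correlations~\cite{mandel}. A gain reservoir is such a counter, and we show that its full backaction is classical in the Husimi representation. Without polariton-polariton interactions, the resulting method is exact at every occupation number. With them, we prove that discarding trajectories gives a two-sided bound on the quantum probabilities. We then derive two results on the temporal coherence that need no linearization.

\section{Master Equation}

We consider $M$ modes $a_j$ with loss rates $\gamma_j>0$. The reservoir is in a configuration $x$, for example a list of occupations $\{n_k\}$, with $n(x)$ particles in total. The state is a family of positive operators $\rho_x$ with $\sum_x\Tr\rho_x=1$. The Hamiltonian is
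\begin{equation}
H_x=\sum_{jk}(h_x)_{jk}a_j^\dag a_k+\frac12\sum_jU_j\,a_j^{\dag2}a_j^2,
\end{equation}
where the Hermitian matrix $h_x$ contains the kinetic energy, the potential and the blueshift due to the reservoir.

A gain channel $c:x\to y$ removes one reservoir particle and applies $L_c=\sum_ju_{cj}a_j^\dag$ to the field. The vectors $u_c$ are arbitrary, so that the gain may depend on both position and energy. The gain matrix is $G_x=\sum_cu_cu_c^\dag$, summed over the channels that leave $x$. Pumping, decay and collisions in the reservoir occur at rates $w_{xy}$. The master equation reads
\begin{align}
\partial_t\rho_x={}&-i[H_x,\rho_x]+\sum_j\gamma_j\Big(a_j\rho_xa_j^\dag-\tfrac12\{a_j^\dag a_j,\rho_x\}\Big)\notag\\
&+\sum_{c:y\to x}L_c\rho_yL_c^\dag-\frac12\sum_{c:x\to y}\{L_c^\dag L_c,\rho_x\}\notag\\
&+\sum_y(w_{yx}\rho_y-w_{xy}\rho_x).
\label{eq:me}
\end{align}
For $M=1$ and $|u_c|^2=r_kn_k$, this is the ensemble average of the jump model of Ref.~\cite{wouters}. The sums $\sum_x\rho_x$, $\sum_xn_k\rho_x$, and so on, are the members of its hierarchy.

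We assume that finitely many configurations have a given $n$ and that finitely many channels leave each of them. The transitions $w_{xy}$ change $n$ by at most one, and those that raise it have a total rate of at most $P$. All rates and $\|h_x\|$ grow at most polynomially with $n$. With $N=\sum_ja_j^\dag a_j$, the total number $N+n$ then increases only through the pump, so that its moments stay finite if they are finite initially. Stationary states are assumed to have finite moments.

To describe the emission, we send a part $\kappa_j<\gamma_j$ of each loss to a heterodyne detector with integrated current $Z_j$. The operators $\rho_x$ are then also distributions in $Z$, and Eq.~\eqref{eq:me} acquires the terms~\cite{wm}
\begin{equation}
\sum_j\Big[\partial_{Z_j}\partial_{\bar Z_j}\rho_x-\sqrt{\kappa_j}\big(\partial_{Z_j}a_j\rho_x+\partial_{\bar Z_j}\rho_xa_j^\dag\big)\Big].
\label{eq:het}
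\end{equation}
The currents $J_j=\dot Z_j$ determine the normally ordered correlation functions. In particular,
\begin{equation}
\E[\bar J_j(t)J_k(0)]=\sqrt{\kappa_j\kappa_k}\,\langle a_j^\dag(t)a_k(0)\rangle+\delta_{jk}\delta(t).
\label{eq:current}
\end{equation}

\section{Classical jump model}

The Husimi function $Q_x=\pi^{-M}\langle\alpha|\rho_x|\alpha\rangle$ is nonnegative. It is the joint distribution of $x$, $Z$ and the outcome $\alpha$ of a coherent state measurement. With $\partial_j=\partial/\partial\alpha_j$, the standard correspondences~\cite{gardiner} are
\begin{align}
a_j^\dag\rho&\to\bar\alpha_jQ,& a_j\rho&\to(\alpha_j+\bar\partial_j)Q,\notag\\
\rho a_j&\to\alpha_jQ,& \rho a_j^\dag&\to(\bar\alpha_j+\partial_j)Q.
\label{eq:corr}
\end{align}
The gain terms become
\begin{align}
L_c\rho L_c^\dag&\to|u_c^\dag\alpha|^2Q,\label{eq:click}\\
-\tfrac12\sum_c\{L_c^\dag L_c,\rho\}&\to-\alpha^\dag G_x\alpha\,Q\notag\\
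&\quad-\tfrac12\sum_j\big[\partial_j(G_x\alpha)_jQ+{\rm c.c.}\big],
\end{align}
where derivatives act on everything to their right. Equation~\eqref{eq:click} contains no derivative, so it is a classical jump rate. The loss, Hamiltonian and detector terms give, respectively, the sums over $j$ of
\begin{align}
&\tfrac12\gamma_j(\partial_j\alpha_jQ+{\rm c.c.})+\gamma_j\partial_j\bar\partial_jQ,\\
&i\partial_j\big[(h_x\alpha)_j+U_j(|\alpha_j|^2-2)\alpha_j\big]Q\notag\\
&\qquad+\tfrac i2U_j\partial_j^2\alpha_j^2Q+{\rm c.c.},\\
&\partial_{Z_j}\partial_{\bar Z_j}Q-\sqrt{\kappa_j}\big[\partial_{Z_j}(\alpha_j+\bar\partial_j)Q+{\rm c.c.}\big].
\end{align}
No term has been dropped.

These are the terms of the forward equation of the following process $X=(x,\alpha,Z)$. The reservoir makes its internal transitions at the rates $w_{xy}$, and goes through channel $c$ at the rate
\begin{equation}
|u_c^\dag\alpha|^2 .
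\label{eq:rate}
\end{equation}
The field does not jump. It obeys the It\^o equations
\begin{align}
d\alpha_j={}&\big[(-ih_x+\tfrac12G_x)\alpha\big]_jdt-\tfrac12\gamma_j\alpha_jdt\notag\\
&-iU_j(|\alpha_j|^2-2)\alpha_jdt+\sqrt{\kappa_j}\,dW_j+d\eta_j,\label{eq:sde}\\
dZ_j={}&\sqrt{\kappa_j}\,\alpha_jdt-dW_j,\label{eq:record}
\end{align}
where $dW_jd\bar W_j=dt$, $dW_j^2=0$, and the independent noises $\eta_j$ satisfy
\begin{equation}
d\eta_jd\bar\eta_j=(\gamma_j-\kappa_j)dt,\qquad d\eta_j^2=iU_j\alpha_j^2dt.
\end{equation}
The real covariance matrix of $\eta_j$ has eigenvalues $(\gamma_j-\kappa_j\pm|U_j||\alpha_j|^2)/2$. The diffusion matrix of $(\alpha,Z)$ is therefore positive definite in the region
\begin{equation}
\Omega:\quad|U_j||\alpha_j|^2<\gamma_j-\kappa_j\quad\text{for all }j.
\label{eq:omega}
\end{equation}
We draw $X(0)$ from the initial Husimi function and stop the trajectory at the first time $\tau$ at which it is outside $\Omega$. We denote the generator of the process by $\cA$.

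Our main result is the following. Let $B$ be any event that depends on the reservoir history and the heterodyne record up to a time $T$, and on the outcome $\alpha$ at time $T$. Its quantum and classical probabilities satisfy
\begin{equation}
0\le P_{\rm q}(B)-P_{\rm cl}(B,\ \tau>T)\le\varepsilon(T),
\label{eq:main}
\end{equation}
where $\varepsilon(T)=P_{\rm cl}(\tau\le T)$. If all $U_j$ vanish, then $\varepsilon(T)=0$ and the two laws coincide.

This does not follow from the form of the equations alone. Outside $\Omega$, the equation for $Q$ has negative diffusion, and it could in principle feed negative weight back into $\Omega$. What excludes this is that $Q$ is nonnegative everywhere. We use this fact to apply the familiar idea that a killed process is the smallest nonnegative solution of its forward equation~\cite{bogachev}.

The Fock expansion of $Q$ has bounded coefficients, so it converges with all its $\alpha$ derivatives on compact sets. We may thus apply Eq.~\eqref{eq:corr} term by term. For every smooth function $\phi(s,X)$ of compact support, this gives
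\begin{equation}
\frac{d}{ds}\int\phi\,dQ_s=\int(\partial_s+\cA)\phi\,dQ_s,
\label{eq:weak}
\end{equation}
where the integral includes the sum over $x$. There are no boundary terms.

Let $D$ be the product of a finite set of configurations and a smooth bounded domain of $(\alpha,Z)$ whose closure lies in $\Omega$. Let $\tau_D$ be the exit time from $D$, and let $f\ge0$ be smooth with compact support in $D$. Define
\begin{equation}
v(s,X)=\E_X\big[f(X_{t-s});\ \tau_D>t-s\big].
\end{equation}
On $D$, the equation $(\partial_s+\cA)v=0$ is a finite, uniformly parabolic system with smooth coefficients, coupled only through its zeroth order terms. Its Dirichlet problem with final data $f$ has a solution that is smooth inside $D$ and continuous up to the boundary~\cite{friedman}. It\^o's formula identifies this solution with $v$. Outside $D$ we have $v=0$.

For $\zeta>0$, choose a smooth convex function $\chi$ that vanishes on $[0,\zeta]$ and satisfies $v-2\zeta\le\chi(v)\le v$ for $v\ge0$. Then $\phi=\chi(v)$ is smooth and has compact support in $D$. Inside $D$,
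\begin{equation}
(\partial_s+\cA)\chi(v)\ge\chi'(v)\,(\partial_s+\cA)v=0.
\end{equation}
For the diffusion terms, this inequality holds because $\chi''\ge0$ and the diffusion matrix is positive. For the jump terms, it holds because $\chi(v')-\chi(v)\ge\chi'(v)(v'-v)$. Outside $D$, only jumps into $D$ contribute to $\cA\phi$, and they are nonnegative.

Since $Q_s\ge0$, Eq.~\eqref{eq:weak} now gives $\int\chi(f)\,dQ_t\ge\int\chi(v(0,\cdot))\,dQ_0$. We let $\zeta\to0$ and then let $D$ exhaust all configurations and all of $\Omega$. We will see below that trajectories do not escape to infinity, so that $\tau_D\to\tau$ and
\begin{equation}
\int f\,dQ_t\ge\E\big[f(X_t);\ \tau>t\big].
\label{eq:dom}
\end{equation}

Reading $x$ and $Z$ at an intermediate time multiplies both $\rho$ and the classical law by the same indicator function. This preserves the inequality and leaves $\rho$ positive. We can therefore iterate Eq.~\eqref{eq:dom} over any finite set of times, and extend it to all events $B$ by a monotone class argument. This proves the first inequality in Eq.~\eqref{eq:main}. The second is the first one applied to the complement of $B$.

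It remains to control large excursions. For $0<\theta<1$, consider
\begin{equation}
V=e^{\theta|\alpha|^2}(1-\theta)^{-n(x)},\qquad|\alpha|^2=\sum_j|\alpha_j|^2 .
\end{equation}
The Hamiltonian terms do not contribute to $\cA V$. The amplification contributes $\theta\,\alpha^\dag G_x\alpha\,V$, which the jumps~\eqref{eq:rate} cancel exactly. If the reservoir decays at a total rate of at least $\gamma_Rn$, with $\gamma_R\ge0$, we are left with
\begin{equation}
\frac{\cA V}{\theta V}\le\sum_j\gamma_j\big[1-(1-\theta)|\alpha_j|^2\big]+\frac P{1-\theta}-\gamma_Rn .
\label{eq:lyap}
\end{equation}
The right-hand side is bounded above, so that $(x,\alpha)$, and hence $Z$, cannot reach infinity in a finite time. When all $U_j$ vanish, $\Omega$ is the whole space and $\tau=\infty$. This completes the proof of Eq.~\eqref{eq:main}.

Equation~\eqref{eq:lyap} also bounds $\varepsilon$ in advance. Suppose that $\gamma_0=\min(\gamma_R,\gamma_1,\ldots,\gamma_M)>0$, and put
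\begin{equation}
N_0=\frac{P+\sum_j\gamma_j}{\gamma_0},\qquad N_c=\min_j\frac{\gamma_j-\kappa_j}{|U_j|}.
\end{equation}
With $\ell=\theta N_0/(1-\theta)^2$ and $\theta\ge-(1-\theta)\ln(1-\theta)$, we find
\begin{equation}
\cA V\le(1-\theta)\gamma_0(\ell-\ln V)V\le\gamma_0e^{\ell}.
\end{equation}
For an initially empty system, $\E V(0)=(1-\theta)^{-M}\le e^\ell$, because $N_0\ge M$. At the time $\tau$ we have $V\ge e^{\theta N_c}$. Dynkin's formula then gives $\varepsilon\le(1+\gamma_0T)e^{\ell-\theta N_c}$. For $N_0<N_c$, the choice $(1-\theta)^3=N_0/N_c$ leads to
\begin{equation}
\varepsilon(T)\le(1+\gamma_0T)\,e^{-N_c[1-(N_0/N_c)^{1/3}]^2}.
\label{eq:apriori}
\end{equation}
At a fixed ratio $N_0/N_c<1$, the error is thus exponentially small in the particle number for exponentially long times.

The estimate~\eqref{eq:apriori} involves the total particle number and is not useful for large lattices. Equation~\eqref{eq:main} does not need it. The condition~\eqref{eq:omega} is local, and $\varepsilon$ is the expected fraction of stopped trajectories, which the simulation itself measures. Moments are controlled as well. The weight missing in Eq.~\eqref{eq:dom} has mass $\varepsilon$ and lies below $Q$, so that it changes the mean of any $f$ by at most $(\varepsilon\int|f|^2dQ)^{1/2}$.

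A trajectory stores $M$ field amplitudes, the record and the reservoir configuration. For short-ranged $h_x$ and $u_c$, a time step of the field costs $O(M)$ operations, whatever the number of polaritons. The remaining errors are the sampling and time step errors of a classical stochastic equation.

A single exciton in an empty lossless mode shows how a classical field can describe one quantum. The intensity $I=|\alpha|^2$ starts from the vacuum distribution $e^{-I}$ and grows as $e^{rt}$ until the exciton disappears, which happens at the rate $rI$. The joint density of the jump time and the final intensity is $re^{-rt}\,Ie^{-I}$. This is the spontaneous decay law multiplied by the Husimi function of the one-polariton Fock state.

\section{Temporal coherence}

We now set $U_j=0$, and begin with a single mode. Here we can also allow reabsorption. We add channels with jump operators proportional to $a$, which return a particle to the reservoir and have a total rate coefficient $A_x$. As usual, the frequency shift is taken proportional to the net gain,
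\begin{equation}
h_x=\tfrac12\lambda(G_x-A_x),
\end{equation}
where $\lambda$ is the Henry parameter. The model of Ref.~\cite{wouters} has $A_x=0$, $G_x=rN_R$ and $\lambda=2g_R/r$.

Let $p(x,N)$ be the stationary distribution, $\mu$ the mean of $N$ and $\bar A$ the mean of $A_x$. We will show that $g^{(1)}(t)=\langle a^\dag(t)a(0)\rangle/\mu$ satisfies, for all $t\ge0$,
\begin{equation}
\big|g^{(1)}(t)-e^{(i\lambda\gamma/2-\gamma_c)t}\big|\le3(1+|\lambda|)\,\delta,
\label{eq:henry}
\end{equation}
with
\begin{equation}
\gamma_c=\frac{(1+\lambda^2)(\gamma+\bar A)}{4\mu}.
\end{equation}
The error is $\delta=\|\Delta\|$, where we write $\|O\|^2=\sum_x\sum_{N\ge1}p(x,N)|O_{x,N}|^2$ and
\begin{gather}
\Delta_{x,N}=d_N+N^{-1/2}+\frac\mu N|s_x|,\\
d_N=\max\Big(\frac N\mu,\frac\mu N\Big)-1,\qquad s_x=\frac{A_x-\bar A}{\gamma+\bar A}.\notag
\end{gather}

The classical model suggests the proof. In Eq.~\eqref{eq:sde}, the drift of $\arg\alpha+\lambda\ln|\alpha|$ does not depend on the reservoir. This is the combination that underlies Henry's argument~\cite{henry}. Antinormal quantization of $e^{-i(\arg\alpha+\lambda\ln|\alpha|)}$ gives an operator $F$ whose only nonzero elements are
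\begin{equation}
F_N=\langle N|F|N-1\rangle=\frac{\Gamma(N+1-z)}{\sqrt{N!\,(N-1)!}},
\end{equation}
with $z=(1+i\lambda)/2$.

Since $F$ does not depend on $x$, the transitions $w_{xy}$ drop out of its Heisenberg equation. We use $\sqrt{N(N+1)}\,F_{N+1}=(N+1-z)F_N$ for the other terms. The gain multiplies $F_N$ by $G_x(\frac12-z)=-i\lambda G_x/2$, and the Hamiltonian multiplies it by $ih_x$. Loss and reabsorption multiply it by $\gamma+A_x$ times
\begin{equation}
\frac{N(N-1)}{N-z}-N+\frac12=\frac{i\lambda}2-\frac{1+\lambda^2}{4(N-z)}.
\end{equation}
The gain cancels in the sum, and we obtain the exact identity
\begin{equation}
\dot F_N=\Big[\frac{i\lambda\gamma}2-\frac{(1+\lambda^2)(\gamma+A_x)}{4(N-z)}\Big]F_N .
\label{eq:identity}
\end{equation}

Let $\sigma_x(t)$ evolve under the master equation from $a\rho_x$. For an operator $O$ that raises $N$ by one, write $[O]_t=\sum_x\Tr[O_x\sigma_x(t)]$, so that $\mu g^{(1)}(t)=[a^\dag]_t$. The block matrix with rows $(a\rho a^\dag,\,a\rho)$ and $(\rho a^\dag,\,\rho)$ is positive, and it stays positive because the evolution is completely positive. Its first diagonal block has total trace $\mu$ and its second is stationary. The Cauchy-Schwarz inequality therefore gives
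\begin{equation}
|[O]_t|\le\sqrt\mu\,\|O\| .
\label{eq:cs}
\end{equation}
Together with the finite moments, the same positivity justifies summing Eq.~\eqref{eq:identity} term by term. The result is
\begin{gather}
\frac d{dt}[F]_t=\Big(\frac{i\lambda\gamma}2-\gamma_c\Big)[F]_t+\gamma_c[R]_t,\label{eq:ode}\\
R_{x,N}=\Big[1-\frac{\mu(1+s_x)}{N-z}\Big]F_N .\notag
\end{gather}
By Eq.~\eqref{eq:cs}, $[F]_t$ differs from $e^{(i\lambda\gamma/2-\gamma_c)t}[F]_0$ by at most $\sqrt\mu\,\|R\|$. We write $a^\dag/\sqrt\mu=\mu^{i\lambda/2}F+Y$ and apply Eq.~\eqref{eq:cs} to $Y$ at the times $0$ and $t$. The left-hand side of Eq.~\eqref{eq:henry} is then at most $\|R\|+2\|Y\|$.

To bound these norms, we use
\begin{equation}
F_N=q_N\,\E\big[I^{-i\lambda/2}\big],\qquad q_N=\frac{\Gamma(N+\frac12)}{\sqrt{N!\,(N-1)!}},
\end{equation}
where $I$ has a Gamma distribution of shape $N+\frac12$. Log-convexity of $\Gamma$ gives $N/(N+\frac12)\le q_N^2\le1$. Hence $|F_N|\le1$ and $1-q_N\le1/2N$. From $|N-z|\ge N/2$ we get
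\begin{equation}
|R_{x,N}|\le2d_N+\frac{2\mu}N|s_x|+\frac{1+|\lambda|}N\le(2+|\lambda|)\Delta_{x,N}.
\end{equation}
Next, $|\ln y|\le|y-1|/\sqrt y$ implies
\begin{equation}
\big(\E|\ln(I/N)|\big)^2\le\E\frac{(I-N)^2}{IN}=\frac1{2N}+\frac1{2N-1}.
\end{equation}
With $|\ln(N/\mu)|\le d_N$ and $|\sqrt{N/\mu}-1|\le d_N/2$, this yields
\begin{equation}
2|Y_N|\le d_N+\frac1N+|\lambda|\Big(d_N+\sqrt{\frac3{2N}}\Big),
\end{equation}
which is at most $(1+\frac54|\lambda|)\Delta_{x,N}$. Adding the two bounds proves Eq.~\eqref{eq:henry}.

No time scale of the reservoir and no property of the pump noise enters this result, except through the equal-time distribution $p(x,N)$. For Poissonian statistics and $A_x=0$, we have $\delta=O(\mu^{-1/2})$. The robustness of the Henry factor, inferred in Ref.~\cite{wouters} from two limiting cases, thus holds for every reservoir that stabilizes the intensity. Some such condition is necessary: an undepleted reservoir gives thermal light with $\gamma_c=\gamma/[2(\mu+1)]$, and $\delta$ is then not small.

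We finally turn to many modes, with arbitrary $h_x$ and $G_x$ and without reabsorption. For a unit vector $\xi$, let $S(\omega)=\int dt\,e^{-i\omega t}\langle a_\xi^\dag(t)a_\xi(0)\rangle$ be the stationary spectrum of $a_\xi=\xi^\dag a$. Put $\psi=\xi^\dag\alpha$, $K=\sum_j|\alpha_j|^2/\gamma_j$ and $\nu=\sum_j|\xi_j|^2/\gamma_j$. We will show that
\begin{equation}
S(\omega)\le\bar S+2\sqrt{\nu\bar S},\qquad\bar S=8\,\E\big[K|\psi|^2\big].
\label{eq:peak}
\end{equation}
Here $\bar S$ is an antinormally ordered equal-time moment.

The idea is to separate the global phase, as in the skew-product decomposition of planar Brownian motion~\cite{ito}. The total noise in Eq.~\eqref{eq:sde} is $\gamma^{1/2}dW'$, where $W'$ is a standard complex Wiener process and $\gamma$ is the diagonal loss matrix. The component of $dW'$ along the real direction $i\gamma^{-1/2}\alpha/\sqrt K$ contributes $i\alpha\,d\beta/\sqrt{2K}$, with $\beta$ a real Wiener process. If $\partial_\varphi$ generates the rotations $\alpha\to e^{i\varphi}\alpha$, the generator of $(x,\alpha)$ can therefore be written as
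\begin{equation}
\cA=\cA_0+k\,\partial_\varphi^2,\qquad k=\frac1{4K}.
\end{equation}
The operator $\cA_0$ has a nonnegative diffusion matrix, is smooth for $\alpha\ne0$, and commutes with the rotations.

Let $(x,\tilde\alpha)$ be the process generated by $\cA_0$, and let $\varphi=\int\sqrt{2k}\,d\beta$ with an independent $\beta$. By It\^o's formula, $(x,e^{i\varphi}\tilde\alpha)$ has the generator $\cA$. The point $\alpha=0$ is never reached, because $\alpha$ is a nondegenerate diffusion in at least two real dimensions. Averaging over $\beta$ gives
\begin{equation}
\big|\E[\bar\psi_t\psi_0]\big|\le\E\Big[|\psi_0||\psi_t|\,e^{-\int_0^tk\,dt'}\Big].
\end{equation}
We insert $2|\psi_0||\psi_t|\le|\psi_0|^2k_t/k_0+|\psi_t|^2k_0/k_t$ and integrate over $t$. For the first term, we use $\int_0^\infty k_t\,e^{-\int_0^tk}dt\le1$. For the second, we shift the time by $-t$, using stationarity, and apply the same inequality backwards in time. We obtain
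\begin{equation}
\int_0^\infty\big|\E[\bar\psi_t\psi_0]\big|\,dt\le\E\big[|\psi|^2/k\big]=\bar S/2,
\end{equation}
so that the spectral density of $\psi$ is at most $\bar S$.

By Eq.~\eqref{eq:record}, the current $\sum_j\bar\xi_jJ_j/\sqrt{\kappa_j}$ is the sum of $\psi$ and a white noise of density $\nu_\kappa=\sum_j|\xi_j|^2/\kappa_j$. By Eqs.~\eqref{eq:current} and~\eqref{eq:main}, its spectrum is $S+\nu_\kappa$. The triangle inequality, applied in each frequency band, gives $\sqrt{S+\nu_\kappa}\le\sqrt{\bar S}+\sqrt{\nu_\kappa}$. The limit $\kappa_j\to\gamma_j$ proves Eq.~\eqref{eq:peak}.

A Lorentzian line of weight $\mu$ and half width $\gamma_c$ has the peak value $2\mu/\gamma_c$. For a strongly occupied mode with weak intensity fluctuations, Eq.~\eqref{eq:peak} thus says, to leading order, that $1/\gamma_c\le4\sum_j\langle a_ja_j^\dag\rangle/\gamma_j$. For one mode, this is the Schawlow-Townes value of Eq.~\eqref{eq:henry} with $\lambda=\bar A=0$. The bound itself requires neither a single lasing mode nor a stable mean field solution.

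\section{Conclusions}

We have shown that the master equation of a lossy multimode field with a classical gain reservoir is solved by classical trajectories. They carry $M$ amplitudes instead of a many-body wave function, and they reproduce the joint statistics of the reservoir and the heterodyne signal. The representation is exact when the polaritons interact only through the reservoir. With contact interactions, it provides its own error bound. It also led us to a proof of the Schawlow-Townes-Henry line shape and to a multimode limit on the spectral peak.

The method has two limitations. Its error bound is informative only when the polariton-polariton blueshift stays below the linewidth. It also does not include reabsorption by the reservoir, because $a\rho a^\dag$ is not a multiplication in the Husimi representation; only Eq.~\eqref{eq:henry} covers that process. Our two coherence results assume $U_j=0$, and all results are analytical, with no simulations reported. Within these limits, the method applies directly to extended condensates with energy-dependent gain and Boltzmann dynamics in the reservoir.

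\end{document}
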